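\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cLham}{\mathcal{L}_{\rm ham}}
\newcommand{\cLFD}{\mathcal{L}_{\rm FD}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mx}{\min(\xi,\xi^{-1})}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Convergence rates for nonequilibrium Langevin dynamics\\ without modified norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Iacobucci, Olla and Stoltz: Langevin dynamics on a torus, with friction~$\xi$ and a constant forcing at most of order $\min(\xi,1)$, converges in~$L^2$ to its stationary state at a rate at least of order $\mx$. Besides the energy and Poincar\'e inequalities, we use only Duhamel's formula, which expresses the full gradient of an observable at time~$1$ through its momentum gradient at earlier times. There is no modified norm, no elliptic estimate and no parameter to tune. All frictions are treated at once, with explicit constants.
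\end{abstract}

\section{Introduction}

A particle coupled to a heat bath and pushed by a constant force through a periodic potential is one of the simplest systems with a nonequilibrium steady state. Its position and momentum, which take values in $\cE = (\R/2\pi\mathbb{Z})^d \times \R^d$, follow the Langevin dynamics
\begin{equation}
\label{eq:Langevin}
\left\{\begin{aligned}
dq_t & = \frac{p_t}{m}\,dt, \\
dp_t & = \big(\tau F - \nabla U(q_t)\big)\,dt - \frac{\xi}{m}\,p_t\,dt + \sqrt{\frac{2\xi}{\beta}}\,dW_t.
\end{aligned}\right.
\end{equation}
Here $U$ is smooth and periodic, $W_t$ is a standard Brownian motion in~$\R^d$, and $F$ is a unit vector. The mass $m>0$ and the inverse temperature $\beta>0$ are fixed, while the friction $\xi>0$ and the forcing $\tau\in\R$ vary. The Gibbs probability measure
\[
\mu(dq\,dp) = Z^{-1}\,\rme^{-\beta(U(q)+|p|^2/(2m))}\,dq\,dp
\]
is stationary only when $\tau=0$. Relaxation slows down both in the Hamiltonian limit $\xi\to0$ and in the overdamped limit $\xi\to+\infty$. The main result of Iacobucci, Olla and Stoltz~\cite[Theorem~3]{IOS} quantifies this: for $|\tau|\leq\delta\min(\xi,1)$ with $\delta$ small, the law converges in $L^2(\mu)$ at a rate at least of order $\mx$.

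The difficulty is that only the momentum gradient is dissipated. The usual remedy is to change the norm, either by adding derivatives~\cite{Talay,Herau,Villani} or by adding a bounded corrector~\cite{DMS} (see~\cite{FLL} for a recent sharp version). The proof in~\cite{IOS} takes the second route. It introduces a corrector through a resolvent of the overdamped generator, bounds several products involving this operator (one of them by elliptic regularity), and tunes two parameters so that a $2\times2$ matrix is positive in each limiting regime. Among proofs with derivatives, the shortest we know is Monmarch\'e's~\cite{Mon19,Mon25}, based on a time-dependent functional with one small parameter. It is written for a fixed friction and in the $L^2$ space of the steady state, for which a Poincar\'e inequality must first be obtained. At equilibrium, one can also keep the norm and rely on space-time Poincar\'e inequalities~\cite{AAMN,CLW}, or on singular value gaps and a quantitative Gearhart--Pr\"uss theorem~\cite{EL}.

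Our purpose is to prove the theorem of~\cite{IOS} without any of these constructions. More precisely:
\begin{enumerate}[(1)]
\item we bound the variance of an observable after one unit of time, by a single inequality valid for all $\xi$ and~$\tau$. Iterating it gives the theorem, with a prefactor smaller than $1.011$;
\item as a complement, which is not needed for~(1), we recover the contraction in a degenerate $H^1(\mu)$ norm of~\cite[Theorem~1]{IOS}, and extend it from $|\tau|\leq\delta\mx$ to $|\tau|\leq\delta\min(\xi,1)$.
\end{enumerate}

The ingredients of~(1) have known sources. The key identity~\eqref{eq:Duhamel} is a deterministic counterpart of the Bismut formulas of Zhang~\cite{Zhang} and Guillin and Wang~\cite{GW}, which were designed for pointwise regularity estimates. The two cubic polynomials we use are those of~\cite{GW}, up to time reversal. Bounding a gradient by the loss of $L^2$ norm is the idea behind reverse Poincar\'e inequalities~\cite[Chapter~4]{BGL}. For equilibrium Langevin dynamics, such bounds are known from H\'erau's functional (see~\cite{Herau,Mon19,Sun}). What we add is that the identity, inserted directly in the energy inequality, gives both scalings in~$\xi$ at once, with no prior information on the steady state.

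Section~\ref{sec:setting} describes the semigroup and the reference measure. The results are stated and discussed in Section~\ref{sec:results}, and their proofs are gathered in Section~\ref{sec:proofs}.

\section{Evolution semigroup and stationary states}
\label{sec:setting}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$, also for vector fields, and $\Var$ for the variance under~$\mu$. The set of functions in $L^2(\mu)$ with integral $j\in\{0,1\}$ is denoted by $L^2_j(\mu)$, and $\|\nabla^2U\|_\infty$ is the supremum of the operator norm of the Hessian.

\subsection{Evolution of observables}
\label{sec:observables}

The generator of~\eqref{eq:Langevin} is
\[
\cL = \cLham + \xi\cLFD + \tau F\cdot\nabla_p,
\qquad
\cLham = \frac pm\cdot\nabla_q - \nabla U\cdot\nabla_p,
\qquad
\cLFD = \frac1\beta\Delta_p - \frac pm\cdot\nabla_p .
\]
Let $P_tg(q,p) = \mathbb{E}_{(q,p)}[g(q_t,p_t)]$, and let $\sC$ be the space of smooth functions on~$\cE$ which are bounded together with all their derivatives. The noise is additive and all derivatives of the drift are bounded. By Gronwall's lemma, the derivatives of $(q_t,p_t)$ with respect to the initial condition are therefore bounded by deterministic constants, locally uniformly in time. Hence, for $g\in\sC$, the function $g_t=P_tg$ stays in~$\sC$, with locally uniform bounds, and is a smooth solution of $\partial_tg_t=\cL g_t$. Since $\mu$ has Gaussian tails, this justifies the differentiations and integrations by parts below.

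We will also use the standard Poincar\'e inequality
\begin{equation}
\label{eq:Poincare}
\Var(u) \leq K\|\nabla_qu\|^2 + \frac m\beta\|\nabla_pu\|^2,
\qquad u\in H^1(\mu).
\end{equation}
It is the tensor product of the Gaussian inequality in~$p$ and of the inequality for $\rme^{-\beta U}dq$ on the torus, whose constant satisfies $K\leq\rme^{\beta(\max U-\min U)}$ (see~\cite[Chapter~4]{BGL}).

\subsection{Evolution of densities}

The energy inequality~\eqref{eq:energy} below shows that $P_t$ extends from~$\sC$ to a bounded operator on $L^2(\mu)$. Its adjoint $P_t^*=\rme^{t\cL^*}$ maps the density of the initial law with respect to~$\mu$ to the density at time~$t$. It preserves positivity and, since $P_t\mathbf{1}=\mathbf{1}$, integrals. A stationary density is a probability density fixed by every~$P_t^*$, and we construct one in the course of the proof. As~\eqref{eq:Langevin} has exactly one invariant probability measure~\cite[Proposition~5.2]{LS}, this is the density called $h_\tau$ in~\cite{IOS}. We make no other use of that uniqueness result.

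\section{Exponential convergence to the stationary state}
\label{sec:results}

\subsection{Estimates in $L^2(\mu)$}

Introduce the quantities
\[
\eps = \frac{\beta\tau^2}{\xi},
\qquad
M_\xi = 6m+2\xi+\|\nabla^2U\|_\infty,
\qquad
\rho_\xi = \frac{\xi}{(\beta K+m^{-1})\,M_\xi^2}.
\]
The basic estimate, proved in Section~\ref{sec:proof_step}, requires no smallness assumption.

\begin{proposition}
\label{prop:step}
For all $\xi>0$, $\tau\in\R$, $g\in\sC$ and $t\geq0$,
\[
\Var(P_tg)\leq\rme^{\eps t}\Var(g),
\qquad
\Var(P_1g)\leq\frac{\rme^{\eps}}{1+\rho_\xi}\Var(g).
\]
\end{proposition}

Both scalings can be read from this statement. The gain $\rho_\xi$ is of order $\xi/(1+\xi)^2$, and it exceeds the loss~$\eps$ when $|\tau|$ is a small multiple of $\xi/(1+\xi)$. This leads to~\cite[Theorem~3]{IOS} in the following explicit form (see Section~\ref{sec:proof_L2}).

\begin{theorem}
\label{thm:L2}
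Set
\[
C=\sqrt{\frac{49}{48}},
\qquad
\delta_*=\sqrt{\frac{\ln(1+\rho_1)}{2\beta}},
\qquad
\overline\lambda_\delta=\frac{\ln(1+\rho_1)-\beta\delta^2}{2}.
\]
Let $\delta\in[0,\delta_*]$, $\xi>0$ and $|\tau|\leq\delta\min(\xi,1)$. Then there is a stationary density $h_\tau\in L^2_1(\mu)$, and
\begin{equation}
\label{eq:main}
\forall f\in L^2_1(\mu),\ \forall t\geq0,
\qquad
\left\|\rme^{t\cL^*}f-h_\tau\right\| \leq C\,\rme^{-\overline\lambda_\delta\mx t}\,\|f-h_\tau\|.
\end{equation}
In particular, $\overline\lambda_\delta\geq\overline\lambda_0/2>0$ and $\overline\lambda_\delta=\overline\lambda_0+\mathrm{O}(\delta^2)$.
\end{theorem}

The constants depend on the potential and on the dimension only through $K$ and $\|\nabla^2U\|_\infty$. We do not claim that this dependence is optimal; see~\cite{CLW,FLL} for sharp rates at equilibrium.

\subsection{Estimates in a degenerate $H^1(\mu)$ norm}

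Let $D=\nabla_p+\nabla_q$. As in~\cite{Talay,IOS}, consider the Hilbert space $\cH=\{f\in L^2(\mu),\ Df\in L^2(\mu)\}$ with the norms $\|f\|_a^2=\|f\|^2+a\|Df\|^2$, and choose
\[
a(\xi)=\frac{m\xi}{4\beta b_\xi^2},
\qquad
b_\xi=1+\xi+m\|\nabla^2U\|_\infty.
\]
This function is continuous, and $a(\xi)/\xi$ and $\xi a(\xi)$ have positive finite limits as $\xi\to0$ and $\xi\to+\infty$ respectively.

\begin{theorem}
\label{thm:H1}
Set
\[
\lambda'_\delta=\frac{a(1)}{2m(2K+m/\beta)}-\frac{3\beta\delta^2}{4},
\]
and let $\delta\in[0,\delta_*]$ be small enough that $\lambda'_\delta>0$. For all $\xi>0$ and $|\tau|\leq\delta\min(\xi,1)$, we have $h_\tau\in\cH$ and
\[
\forall f\in\cH\cap L^2_1(\mu),\ \forall t\geq0,
\qquad
\left\|\rme^{t\cL^*}f-h_\tau\right\|_{a(\xi)} \leq \rme^{-\lambda'_\delta\mx t}\,\|f-h_\tau\|_{a(\xi)}.
\]
\end{theorem}

The restriction $|\tau|=\mathrm{O}(1/\xi)$ at large friction in~\cite[Theorems~1 and~2]{IOS} is thus unnecessary. Both of those results follow from Theorems~\ref{thm:L2} and~\ref{thm:H1}, with the common rate $\min(\overline\lambda_\delta,\lambda'_\delta)$. The proof in Section~\ref{sec:proof_H1} is the classical commutator computation of~\cite{Villani,IOS}, with the forcing absorbed as in Proposition~\ref{prop:step}.

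\section{Proofs of the convergence results}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:step}}
\label{sec:proof_step}

Write $g_t=P_tg$.

\paragraph{Energy inequality.}
Integration by parts gives $\langle u,\cLham u\rangle=0$ and $\langle u,\cLFD u\rangle=-\beta^{-1}\|\nabla_pu\|^2$ for $u\in\sC$. By Young's inequality,
\begin{equation}
\label{eq:dissipation}
2\langle u,\cL u\rangle
= -\frac{2\xi}{\beta}\|\nabla_pu\|^2+2\tau\langle u,F\cdot\nabla_pu\rangle
\leq \eps\|u\|^2-\frac\xi\beta\|\nabla_pu\|^2 .
\end{equation}
Applying this to $u=g_s$ and integrating in time, we get
\begin{equation}
\label{eq:energy}
\|g_t\|^2+\frac\xi\beta I_t\leq\rme^{\eps t}\|g\|^2,
\qquad
I_t=\int_0^t\rme^{\eps(t-s)}\|\nabla_pg_s\|^2\,ds.
\end{equation}
In particular, $P_t$ has norm at most $\rme^{\eps t/2}$ on $L^2(\mu)$.

\paragraph{The dissipation controls the full gradient.}
Differentiating the equation $\partial_tg_t=\cL g_t$ gives, with $\cL$ acting componentwise,
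\[
(\partial_t-\cL)\nabla_qg_t=-\nabla^2U\,\nabla_pg_t,
\qquad
(\partial_t-\cL)\nabla_pg_t=\frac1m\nabla_qg_t-\frac\xi m\nabla_pg_t.
\]
For a polynomial $\varphi(t)$, set $w_t=\varphi(t)\nabla_qg_t-m\varphi'(t)\nabla_pg_t$. The two terms $\pm\varphi'\nabla_qg_t$ in $(\partial_t-\cL)w_t$ cancel, which leaves
\[
(\partial_t-\cL)w_t=-B_t\nabla_pg_t,
\qquad
B_t=\big(m\varphi''(t)-\xi\varphi'(t)\big)\mathrm{Id}+\varphi(t)\nabla^2U.
\]
If $\varphi(0)=\varphi'(0)=0$, then $w_0=0$, and Duhamel's formula (that is, It\^o's formula for $w_{1-s}(q_s,p_s)$) reads
\begin{equation}
\label{eq:Duhamel}
w_1=-\int_0^1P_{1-t}\big(B_t\nabla_pg_t\big)\,dt.
\end{equation}
The choice $\varphi=3t^2-2t^3$ gives $w_1=\nabla_qg_1$, and the choice $\varphi=t^2-t^3$ gives $w_1=m\nabla_pg_1$. In both cases $|\varphi|\leq1$, $|\varphi'|\leq2$ and $|\varphi''|\leq6$ on $[0,1]$, so the matrix $B_t$ has norm at most~$M_\xi$. The bound on $P_{1-t}$ and the Cauchy--Schwarz inequality then yield
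\begin{equation}
\label{eq:gradient}
\max\big(\|\nabla_qg_1\|,\ m\|\nabla_pg_1\|\big)
\leq M_\xi\int_0^1\rme^{\eps(1-t)/2}\|\nabla_pg_t\|\,dt
\leq M_\xi\sqrt{I_1}.
\end{equation}

\paragraph{Conclusion.}
Since $P_t$ fixes constants, we may assume that $\int g\,d\mu=0$, so that $\|g\|^2=\Var(g)$. The first claim follows from~\eqref{eq:energy}, because $\Var(g_t)\leq\|g_t\|^2$. Next, \eqref{eq:Poincare} and~\eqref{eq:gradient} give
\[
\Var(g_1)\leq\Big(K+\frac1{m\beta}\Big)M_\xi^2\,I_1=\frac{1}{\rho_\xi}\,\frac{\xi}{\beta}I_1.
\]
Inserting this in~\eqref{eq:energy} at $t=1$, we obtain $(1+\rho_\xi)\Var(g_1)\leq\rme^\eps\Var(g)$. \qed

\subsection{Proof of Theorem~\ref{thm:L2}}
\label{sec:proof_L2}

Let $\sigma=\mx=\xi/\max(\xi,1)^2$. The assumption on~$\tau$ means that $\eps\leq\beta\delta^2\sigma$. From $M_\xi\leq M_1\max(\xi,1)$ and $M_\xi^2\geq48m\xi$, we get $\sigma\rho_1\leq\rho_\xi\leq1/48$. By concavity, $\ln(1+\rho_\xi)\geq\sigma\ln(1+\rho_1)$. Proposition~\ref{prop:step}, applied on $\lfloor t\rfloor$ unit intervals and on the remaining one, therefore gives
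\[
\Var(P_tg)\leq\rme^{\eps t}(1+\rho_\xi)^{1-t}\Var(g)\leq C^2\rme^{-2\overline\lambda_\delta\sigma t}\|g\|^2,
\qquad g\in\sC.
\]
For $u\in L^2_0(\mu)$, we have $\langle P_t^*u,g\rangle=\langle u,P_tg\rangle\leq\|u\|\Var(P_tg)^{1/2}$. As $\sC$ is dense in $L^2(\mu)$, it follows that
\begin{equation}
\label{eq:decay}
\forall u\in L^2_0(\mu),\qquad\|P_t^*u\|\leq C\rme^{-\overline\lambda_\delta\sigma t}\|u\|.
\end{equation}
Consequently, the probability densities $P_n^*\mathbf{1}$ converge in $L^2(\mu)$ to
\begin{equation}
\label{eq:h}
h_\tau=\mathbf{1}+\sum_{n\geq0}P_n^*\big(P_1^*\mathbf{1}-\mathbf{1}\big).
\end{equation}
This density is stationary, since $P_t^*h_\tau-h_\tau=\lim_nP_n^*(P_t^*\mathbf{1}-\mathbf{1})=0$ by~\eqref{eq:decay}. Taking $u=f-h_\tau$ in~\eqref{eq:decay} proves~\eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:H1}}
\label{sec:proof_H1}

Here we work with densities, whose evolution is governed by
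\[
\cL^*=-\cLham+\xi\cLFD-\tau F\cdot\nabla_p+\frac{\tau\beta}{m}F\cdot p.
\]
Reversing the momentum turns $\cL^*$ into $\cL-\tau\beta F\cdot p/m$. For $u\in\sC$, the equation $\partial_tu_t=\cL^*u_t$ with $u_0=u$ is thus solved by the Feynman--Kac formula
\[
u_t(q,p)=\mathbb{E}_{(q,-p)}\left[u(q_t,-p_t)\exp\left(-\frac{\tau\beta}{m}\int_0^tF\cdot p_s\,ds\right)\right].
\]
The momentum $p_s$ differs from a centered Ornstein--Uhlenbeck process by at most $|p|+s(|\tau|+\|\nabla U\|_\infty)$. Together with the bounds on the flow from Section~\ref{sec:observables}, this shows that $u_t$ and all its derivatives grow at most exponentially in~$|p|$, locally uniformly in time. Integrations by parts therefore remain valid. In particular $s\mapsto\langle u_s,P_{t-s}g\rangle$ is constant for $g\in\sC$, so that $u_t=P_t^*u$.

Assume now that $u\in\sC\cap L^2_0(\mu)$, and write $a=a(\xi)$, $x=\|Du_t\|$, $y=\|\nabla_pu_t\|$ and $z=\|u_t\|$. Using $\nabla_q=D-\nabla_p$, we find
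\[
(\partial_t-\cL^*)Du_t=\frac1m\Big(-Du_t+\big((1-\xi)\mathrm{Id}+m\nabla^2U\big)\nabla_pu_t+\beta\tau Fu_t\Big).
\]
The operators $\cL$ and $\cL^*$ have the same quadratic form, so~\eqref{eq:dissipation} gives $(z^2)'\leq\eps z^2-\xi y^2/\beta$ and
\[
(x^2)'\leq\eps x^2-\frac2mx^2+\frac2mx\big(b_\xi y+\beta|\tau|z\big)
\leq\eps x^2-\frac{x^2}m+\frac{2b_\xi^2}{m}y^2+\frac{2\beta^2\tau^2}{m}z^2.
\]
Since $b_\xi\geq\max(\xi,1)$, the definition of~$a$ ensures that
\[
\frac{2ab_\xi^2}{m}=\frac{\xi}{2\beta}\geq\frac am,
\qquad
\frac{2a\beta^2\tau^2}{m}\leq\frac\eps2,
\qquad
a\leq\frac m\beta.
\]
The first two relations show that $E=z^2+ax^2$ satisfies
\[
E'\leq\frac{3\eps}2E-\frac am(x^2+y^2).
\]
The third one, together with~\eqref{eq:Poincare} and $\|\nabla_qu_t\|\leq x+y$, shows that $E\leq(2K+m/\beta)(x^2+y^2)$. Finally $a\geq\sigma a(1)$, because $b_\xi\leq b_1\max(\xi,1)$, and $\eps\leq\beta\delta^2\sigma$. Hence $E'\leq-2\lambda'_\delta\sigma E$, and
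\[
\|P_t^*u\|_a\leq\rme^{-\lambda'_\delta\sigma t}\|u\|_a.
\]
This bound extends to all $u\in\cH\cap L^2_0(\mu)$, as $\sC\cap L^2_0(\mu)$ is dense in that space (truncate in~$p$, mollify, and subtract the mean). Since $P_1^*\mathbf{1}-\mathbf{1}\in\cH\cap L^2_0(\mu)$, the series~\eqref{eq:h} converges in~$\cH$. Thus $h_\tau\in\cH$, and the choice $u=f-h_\tau$ completes the proof. \qed

\end{document}
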